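\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, fullpage, hyperref}

\title{Rigidity of graphs with large median eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline{d}}
\newcommand{\T}{^{\mathsf T}}

\begin{document}

\maketitle

\begin{abstract}
We prove that there is an absolute constant $c>0$ such that, for every large integer $d$, a graph of average degree at most $d$ with a median eigenvalue above $\sqrt{d-1-c}$ is a disjoint union of incidence graphs of projective planes of order $d-1$. In particular, the upper bound $\sqrt{d-1}$ is attained exactly when such a plane exists. We also prove the upper bound in the average-degree conjecture of Acharya, Jiang, and Zhang for every large real $d$, and the lower bound for all real $d$ outside a set of density zero. For large integers $d$, the bounds $\pm\sqrt{d-1}$ extend to a band of $\Omega(n/d)$ eigenvalues around the median of an $n$-vertex graph, and this order of magnitude is optimal.
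\end{abstract}

\section{Introduction}

In H\"uckel theory, the highest occupied and the lowest unoccupied orbitals of a molecule correspond to the middle of the spectrum of its graph. If a simple graph $G$ has adjacency eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, then its \emph{median eigenvalues} are $\lambda_h$ and $\lambda_\ell$, with
\[
h=\lfloor (n+1)/2\rfloor\quad\text{and}\quad \ell=\lceil (n+1)/2\rceil .
\]

Fowler and Pisanski \cite{FP} asked how large these can be when the maximum degree is three. Following Mohar's treatment of the bipartite case \cite{M16}, Acharya, Jeter, and Jiang \cite{AJJ} showed that the Heawood graph is the only connected subcubic graph with a median eigenvalue outside $[-1,1]$.

For average degree at most $d$, Mohar \cite{M15} bounded the median eigenvalues by $\sqrt d$ in absolute value. The incidence graph of a projective plane of order $d-1$ has median eigenvalues $\pm\sqrt{d-1}$. Mohar expected this to be the extremal value for maximum degree $d$, and he asked for the extremal graphs. Acharya, Jiang, and Zhang \cite{AJZ} proved that maximum degree $d\ge3$ implies $\lambda_h\le\sqrt{d-1}$, and that it implies $\lambda_\ell\ge-\sqrt{d-1}$ if the graph is triangle-free or $d\ge75$. They conjectured that both bounds hold for average degree at most $d$, for every real $d\ge2$, and they proved the second bound in this form when $d-1$ is a perfect square.

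Less is known about the extremal graphs. Mohar and Tayfeh-Rezaie \cite{MT} proved that a connected \emph{bipartite} graph of maximum degree $d\ge3$ satisfies $\lambda_h\le\sqrt{d-2}$ unless it comes from a plane of order $d-1$; see also Guo and Zhang \cite{GZ}. Chen, Wang, and Zhang \cite{CWZ} obtained $\lambda_h\le\sqrt{d-2}$ without bipartiteness, provided that the maximum degree is at most $d$ and the average degree is at most an explicit number smaller than $d-1$.

Our first result identifies the extremal graphs for the upper bound and separates them from all other graphs. Throughout, $c$ is a small positive absolute constant and $C$ is a large one.

\begin{theorem}\label{thm:upper}
For every sufficiently large integer $d$, if $G$ has average degree at most $d$ and $\lambda_h>\sqrt{d-1-c}$, then $G$ is a disjoint union of incidence graphs of projective planes of order $d-1$.
\end{theorem}

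Hence the supremum of $\lambda_h$ equals $\sqrt{d-1}$ if a plane of order $d-1$ exists, and is at most $\sqrt{d-1-c}$ otherwise. The second alternative occurs for all large $d\equiv7\pmod 8$, because the Bruck--Ryser theorem \cite{BR} excludes planes of order $6$ modulo $8$.

For the lower median we obtain the same classification in two cases. A graph is \emph{walk-regular} if every power of its adjacency matrix has constant diagonal; vertex-transitive graphs are examples.

\begin{theorem}\label{thm:lower}
For every sufficiently large integer $d$, if $G$ is triangle-free or walk-regular, has average degree at most $d$, and $\lambda_\ell<-\sqrt{d-1-c}$, then $G$ is a disjoint union of incidence graphs of projective planes of order $d-1$.
\end{theorem}

Next we turn to the conjecture of Acharya, Jiang, and Zhang.

\begin{theorem}\label{thm:real}
For every sufficiently large real $d$, every graph $G$ of average degree at most $d$ has $\lambda_h\le\sqrt{d-1}$. Moreover, $\lambda_\ell\ge-\sqrt{d-1}$ if $d$ is an integer, if $\lceil d\rceil-d>C/\sqrt d$, or if $G$ is triangle-free.
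\end{theorem}

Near an integer, both bounds hold well beyond the median.

\begin{theorem}\label{thm:band}
For every sufficiently large integer $d$, every $n$-vertex graph of average degree at most $d+c$ has at most $(1/2-c/d)n$ eigenvalues above $\sqrt{d-1}$, and at most $(1/2-c/d)n$ eigenvalues below $-\sqrt{d-1}$.
\end{theorem}

Thus, when $d-1$ is a large prime power, the extremal value of $\max\{|\lambda_h|,|\lambda_\ell|\}$ stays equal to $\sqrt{d-1}$ as the bound on the average degree runs through $[d,d+c]$.

\begin{remark}
Theorems~\ref{thm:upper}, \ref{thm:lower}, and~\ref{thm:band} are sharp up to the value of $c$. Planes of order $d-2$ show that $c\le1$ in the first two. For the third, the incidence graph of the points and non-vertical lines of $\mathbb F_d^2$ is $d$-regular on $2d^2$ vertices, and $d^2-d+1$ of its eigenvalues are at least $\sqrt d$.
\end{remark}

All four theorems follow from two inequalities that hold for every graph. Let $G$ have vertex set $V$, order $n$, adjacency matrix $A$, and average degree $\dbar$. Write $n_+(r)$ for the number of eigenvalues above $\sqrt r$, and $n_-(r)$ for the number below $-\sqrt r$. Call a set $L\subseteq V$ \emph{$q$-projective} if its vertices have degree $q+1$ in $G$, and it is partitioned into \emph{classes} so that two distinct vertices of $L$ have exactly one common neighbor in $G$ when they are in the same class, and none otherwise.

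\begin{theorem}\label{thm:integer}
For every sufficiently large integer $q$, every graph $G$, and each choice of sign, there is a $q$-projective set $L$ with at most $2n/q^2$ classes such that
\[
4q\bigl(n_\pm(q-c)-n/2\bigr)\le(\dbar-q-1)n-c\,|V\setminus L|+E.
\]
Here $E=0$ if the sign is $+$ or $G$ is triangle-free, and $E=O(n/\sqrt q)$ in general.
\end{theorem}

\begin{theorem}\label{thm:noninteger}
For every $\delta>0$ there is $c_\delta>0$ such that, for every sufficiently large real $r$ at distance more than $\delta$ from the integers, every graph satisfies
\[
4r\bigl(n_\pm(r)-n/2\bigr)\le(\dbar-r-1-c_\delta)n.
\]
\end{theorem}

The proofs build on three earlier ideas: Mohar's second moment argument \cite{M15}, the count of paths of length two underlying the bound of van Dam, Haemers, and Koolen \cite{DHK}, and the use in \cite{AJZ} of a quartic majorant whose odd part has a favorable sign. Where \cite{AJZ} uses the integrality of the characteristic polynomial, we use the integrality of the entries of $A^2$. We show that the difference of two suitable rows of $A^2-qI$ is a short integer vector that is almost an eigenvector of $A$, and that this forces it to vanish outside a small fixed set.

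Section~\ref{sec:weights} assigns a spectral weight to each vertex. Section~\ref{sec:structure} finds a projective set among the vertices of small weight, and Section~\ref{sec:trace} uses it to prove Theorems~\ref{thm:integer} and~\ref{thm:noninteger}. Section~\ref{sec:median} derives Theorems~\ref{thm:upper}--\ref{thm:band}, and Section~\ref{sec:remarks} describes what remains open.

\section{Spectral weights of vertices}\label{sec:weights}

Fix a large real $s$, a threshold $t\in[s-1/s,s]$, and a sign $\sigma\in\{1,-1\}$. Let $q$ be an integer nearest to $s^2$. All constants implied by $O(\cdot)$ and $\Omega(\cdot)$ are absolute. Define $m(\lambda)=\lambda^2-s^2$ and
\[
\varphi(\lambda)=\begin{cases}(\lambda+s)^2&\text{if }\lambda\le t,\\ |\lambda-s|(\lambda+3s)&\text{if }\lambda>t,\end{cases}
\qquad
\chi(\lambda)=\begin{cases}-1&\text{if }\lambda\le t,\\ 1&\text{if }\lambda>t.\end{cases}
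\]

\begin{lemma}\label{lem:scalar}
The following hold at every real $\lambda$:
\begin{enumerate}
\item[(a)] $(\varphi-m)^2\le4s^2\varphi$ and $\varphi\le2m+4s^2$;
\item[(b)] $(\lambda+s)^2m^2\le\varphi\cdot(m^2+4s^2\varphi)$;
\item[(c)] $\varphi-m\ge2s(\lambda-s\chi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Outside $(t,s)$ we have $\varphi-m=2s(\lambda-s\chi)$ and $(\lambda-s\chi)^2\le\varphi$. Inside $(t,s)$ we have $0<\varphi-m\le6s(s-\lambda)\le 6$ and $\varphi\ge3s(s-\lambda)$. This gives (c) and the first part of (a). The second part follows from $\varphi-m\le2s\sqrt\varphi\le\varphi/2+2s^2$. For (b), note that $(\lambda+s)^2=\varphi$ when $\lambda\le t$, while $(\lambda+s)^2\le\varphi+4s^2$ and $|m|\le\varphi$ when $\lambda>t$.
\end{proof}

We work with the matrices
\[
\Phi=\varphi(\sigma A),\qquad M=A^2-s^2I,\qquad X=\Phi-M.
\]
Since $\Phi$ is positive semidefinite, $\|\xi\|_\Phi=(\xi\T\Phi\xi)^{1/2}$ is a seminorm. The \emph{weight} of a vertex $v$ is $\omega_v=\Phi_{vv}$. Write $e_v$ for its coordinate vector, $N(v)$ for its neighborhood, and $d_v$ for its degree. For $u\ne v$, let $d_{uv}$ be the number of common neighbors. Lemma~\ref{lem:scalar}(a) gives
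\begin{equation}\label{eq:X}
\|X\xi\|\le2s\|\xi\|_\Phi\quad\text{for every vector }\xi,
\end{equation}
and reading off the entries of $M=\Phi-X$ gives
\begin{equation}\label{eq:entries}
d_{uv}=\Phi_{uv}-X_{uv}\quad\text{and}\quad |d_v-s^2|\le\omega_v+2s\sqrt{\omega_v}.
\end{equation}
Lemma~\ref{lem:scalar}(b) and the Cauchy--Schwarz inequality in an eigenbasis of $A$ show that, for all vectors $b$ and $\xi$,
\begin{equation}\label{eq:eigen}
\bigl|b\T(\sigma A+sI)M\xi\bigr|\le\|b\|_\Phi\bigl(\|M\xi\|^2+4s^2\|\xi\|_\Phi^2\bigr)^{1/2}.
\end{equation}

Let $n_1$ be the number of eigenvalues of $\sigma A$ above $t$, and let $n_2$ be the number in $(t,s)$. The quantity that we want to bound from below is
\[
K(G)=(\dbar-s^2-1)n-4s^2(n_1-n/2).
\]

\begin{lemma}\label{lem:K}
We have $K(G)\ge\tr\Phi-n-8s(s-t)n_2$.
\end{lemma}

\begin{proof}
As $\tr A=0$ and $\tr A^2=\dbar n$, the function $(\lambda+s)^2-4s^2\mathbf 1_{\lambda>t}$ sums to $K(G)+n$ over the spectrum of $\sigma A$. It equals $\varphi$ outside $(t,s)$. Inside $(t,s)$ it equals $-\varphi$, and there $\varphi\le4s(s-t)$.
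\end{proof}

\section{Structure of the light vertices}\label{sec:structure}

Given $\eps>0$, call a vertex \emph{light} if its weight is at most $1+\eps$, and \emph{heavy} otherwise. Let $\beta$ be the total weight of the heavy vertices. In particular, there are at most $\beta$ of them.

\begin{proposition}\label{prop:structure}
For every $\delta\in(0,1/4]$ there is $\eps>0$ such that the following holds for all sufficiently large $s$. If $G$ has maximum degree at most $2s^2$, then it has a $q$-projective set $L$ of light vertices, with classes of size at least $0.8s^4$, such that $|V\setminus L|=O(\beta/\eps^2)$. Moreover, $L$ is empty unless $|s^2-q|\le\delta$.
\end{proposition}

Throughout this section the maximum degree is at most $2s^2$, the number $\eps$ is sufficiently small in terms of $\delta$, and $s$ is sufficiently large in terms of $\eps$. By \eqref{eq:X} and \eqref{eq:entries},
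\begin{equation}\label{eq:light}
\|Xe_v\|^2\le5s^2\quad\text{and}\quad|d_v-s^2|\le3s\qquad\text{for every light }v.
\end{equation}
Call a light vertex $v$ \emph{central} if it has at most $\eps s^2$ heavy neighbors and $\sum_{u\text{ heavy}}d_{uv}\le\eps s^4$. Counting walks of lengths one and two from the heavy vertices shows that all but $O(\beta/\eps)$ vertices are central.

\begin{lemma}\label{lem:clusters}
There are disjoint sets $U_1,U_2,\dots$ of light vertices, each of size at least $0.9s^4$, that cover the central vertices, such that any $u,v$ in the same set satisfy $\|e_u-e_v\|_\Phi\le8\sqrt\eps$ and $\Phi_{uv}=1+O(\eps)$.
\end{lemma}

\begin{proof}
Let $v$ be central. Counting paths of length two from $v$ through its light neighbors, we get
\[
\sum_{u\text{ light},\ u\ne v}d_{uv}\ge(s^2-3s-\eps s^2)(s^2-3s-1)-\eps s^4\ge(1-3\eps)s^4.
\]
Each term is at most $1+\eps+|X_{uv}|$. By \eqref{eq:light}, the terms with $|X_{uv}|>\eps$ contribute $O(s^2/\eps^2)$ in total. Every other nonzero term equals $1$ and has $\Phi_{uv}\ge1-\eps$. Therefore the set
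\[
R_v=\{u\text{ light}:\Phi_{uv}\ge1-\eps\}
\]
has at least $0.9s^4$ elements. For $u\in R_v$ we have $\|e_u-e_v\|_\Phi^2\le4\eps$. We also have $\omega_u\omega_v\ge(1-\eps)^2$, so both weights are $1+O(\eps)$.

Choose a maximal family of central vertices $v_i$ whose sets $R_{v_i}$ are pairwise disjoint. Start with $U_i=R_{v_i}$, and add each uncovered central vertex $v$ to one $U_i$ for which $R_v$ meets $R_{v_i}$. Every $u\in U_i$ then has $\|e_u-e_{v_i}\|_\Phi\le4\sqrt\eps$ and $\omega_u=1+O(\eps)$, which proves the lemma.
\end{proof}

Put $U=\bigcup_iU_i$ and $B=V\setminus U$. No vertex of $B$ is central, so
\begin{equation}\label{eq:B}
\sum_{w\in B}\omega_w=O(\beta/\eps).
\end{equation}
For $w\in B$, let $\mu_i(w)$ be the average of $d_{vw}$ over $v\in U_i$. The next lemma bounds the deviation from these averages, however large the weight of $w$ may be.

\begin{lemma}\label{lem:variance}
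Every $w\in B$ satisfies $\sum_i\sum_{v\in U_i}(d_{vw}-\mu_i(w))^2=O(s^2\omega_w)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the vectors that vanish on $B$ and sum to zero on each $U_i$. The sum in question is $\|\Pi Me_w\|^2$.

By Lemma~\ref{lem:clusters}, the entries of $\Phi$ on $U_i\times U_j$ differ from one another by $O(\sqrt\eps)$. So they all lie within $5/8$ of some integer $g_{ij}=g_{ji}$. Define a symmetric matrix $Z$ on $U\times U$ by $Z_{uv}=M_{uv}-g_{ij}$ for $u\in U_i$ and $v\in U_j$. Its diagonal entries are $O(s)$. Its other entries are integers, and each nonzero one satisfies
\[
|X_{uv}|\ge|Z_{uv}|-5/8\ge3|Z_{uv}|/8.
\]
Hence $\sum_{u\ne v}|Z_{uv}|\le\sum_{u\ne v}Z_{uv}^2=O(s^2)$ by \eqref{eq:light}, and $Z$ has operator norm $O(s^2)$.

Since $\Pi M\Pi=\Pi Z\Pi$, the second part of Lemma~\ref{lem:scalar}(a) gives $\|\Pi\Phi\Pi\|=O(s^2)$. Consequently
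\[
\|\Pi Me_w\|\le\|\Pi\Phi^{1/2}\|\,\|\Phi^{1/2}e_w\|+\|Xe_w\|=O(s\sqrt{\omega_w}).\qedhere
\]
\end{proof}

Let $Y$ be the set of $x\in B$ with $\sum_{w\in N(x)}d_w>1.3s^4$. A vertex of degree above $1.05s^2$ has weight $\Omega(s^2)$ by \eqref{eq:entries}, so there are $O(\beta/s^2)$ such vertices. Every member of $Y$ is one of them or is adjacent to more than $0.05s^2$ of them. Thus $|Y|=O(\beta/s^2)$.

We now discard the vertices that interact too strongly with $B$. For $v\in U_i$, define
\[
\theta(v)=\sum_{w\in B}\bigl(d_{vw}-\mu_i(w)\bigr)^2+\sum_{x\in Y}d_{vx}+\sum_{w\in N(v)\cap B}\omega_w+\sum_{\substack{w,w'\in N(v)\cap B\\ w\ne w'}}\frac{X_{ww'}^2}{d_{ww'}}.
\]
Each of the four terms sums to $O(s^2\beta/\eps)$ over $v\in U$. For the first, use Lemma~\ref{lem:variance} and \eqref{eq:B}. For the second and third, use the degree bound together with $|Y|=O(\beta/s^2)$ and \eqref{eq:B}. For the fourth, a pair $w,w'$ occurs for at most $d_{ww'}$ vertices $v$, so the total is at most $\sum_{w\in B}\|Xe_w\|^2$. Therefore the set
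\[
L_0=\{v\text{ central}:\theta(v)\le\eps s^2\}
\]
misses only $O(\beta/\eps^2)$ vertices.

\begin{lemma}\label{lem:star}
Every $u\in L_0$ satisfies
\begin{equation}\label{eq:c4}
\sum_{x\ne u,\ d_{ux}\ge2}d_{ux}^2=O(s^2).
\end{equation}
Moreover, if $S\subseteq N(u)$ and the vector $b$ is $\pm1$ on $S$ and zero elsewhere, then $\|b\|_\Phi=O(|S|+s)$.
\end{lemma}

\begin{proof}
Let $u\in U_i$, and suppose that $d_{ux}\ge2$. If $x\in U$, then $\Phi_{ux}\le1+\eps$, so $d_{ux}\le3|X_{ux}|$. If $x\in B\setminus Y$, then $\mu_i(x)\le1.3/0.9<3/2$, so $d_{ux}\le4(d_{ux}-\mu_i(x))$. If $x\in Y$, then $\mu_i(x)\le4/0.9<5$, so $d_{ux}^2\le10d_{ux}+4(d_{ux}-\mu_i(x))^2$. Now \eqref{eq:c4} follows from \eqref{eq:light} and $\theta(u)\le s^2$.

By the triangle inequality, the part of $b$ supported on $U$ has seminorm at most $2|S|$. Let $b'$ be the part supported on $S'=S\cap B$. For distinct $w,w'\in S'$ we have $d_{ww'}\ge1$ and
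\[
|\Phi_{ww'}|\le d_{ww'}+|X_{ww'}|\le2d_{ww'}+X_{ww'}^2/d_{ww'}.
\]
Thus $\|b'\|_\Phi^2\le\theta(u)+2\sum d_{ww'}$, where the sum is over ordered pairs of distinct vertices in $S'$. Grouping these pairs by their common neighbors gives
\[
\sum d_{ww'}\le|S|^2+\sum_{x\ne u}d_{ux}(d_{ux}-1)=O(|S|^2+s^2).\qedhere
\]
\end{proof}

The following lemma turns these estimates into exact information.

\begin{lemma}\label{lem:rigid}
If $v,v'\in L_0\cap U_i$ and $u\in L_0$, then $|M_{uv}-M_{uv'}|\le\delta$.
\end{lemma}

\begin{proof}
Set $\xi=e_v-e_{v'}$ and $y=M\xi$. We must show that $|y_u|\le\delta$. All entries of $y$ are integers, except possibly those at $v$ and $v'$.

First we show that $y$ is short. Its entries on $B$ contribute at most $2\theta(v)+2\theta(v')\le4\eps s^2$ to $\|y\|^2$. For $w\in U$ we have $|(\Phi\xi)_w|\le\sqrt{\omega_w}\,\|\xi\|_\Phi\le1/2$, so $|y_w|\le|(X\xi)_w|+1/2$. When $y_w$ is an integer, this implies $|y_w|\le2|(X\xi)_w|$. Since $\|X\xi\|=O(\sqrt\eps\,s)$ by \eqref{eq:X}, we obtain
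\[
\|y\|^2=O(\eps s^2)\quad\text{and}\quad\|y\|_1\le\|y\|^2+2=O(\eps s^2).
\]
Consequently, \eqref{eq:eigen} becomes
\begin{equation}\label{eq:almost}
\bigl|\sigma\, b\T Ay+s\,b\T y\bigr|=O(\sqrt\eps\,s)\,\|b\|_\Phi\qquad\text{for every vector }b.
\end{equation}

Next we bound $\Lambda=\sum_{w\in N(u)}|y_w|$. Let $S=\{w\in N(u):y_w\ne0\}$, and let $b$ be the sign of $y$ on $S$ and zero elsewhere. Then $b\T y=\Lambda$, and $|S|\le\Lambda+2$ by integrality. By \eqref{eq:c4} and the Cauchy--Schwarz inequality,
\[
|b\T Ay|\le|S|\,|y_u|+\sum_{x\ne u}d_{ux}|y_x|\le|S|\,\|y\|+\|y\|_1+O(s)\|y\|=O(\sqrt\eps\,s)(|S|+s).
\]
Together with \eqref{eq:almost} and Lemma~\ref{lem:star}, this yields $\Lambda=O(\sqrt\eps)(\Lambda+s)$. As $\eps$ is small, it follows that $\Lambda=O(\sqrt\eps\,s)$.

Finally, \eqref{eq:almost} with $b=e_u$ gives $s|y_u|\le\Lambda+O(\sqrt\eps\,s)$. So $|y_u|=O(\sqrt\eps)$, which is at most $\delta$.
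\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
Take as classes those sets $L_i=L_0\cap U_i$ that have at least $0.8s^4$ elements, and let $L$ be their union. Each omitted set satisfies $|L_0\cap U_i|\le8|U_i\setminus L_0|$, so $|V\setminus L|=O(\beta/\eps^2)$.

Fix $u\in L_i$. By Lemma~\ref{lem:rigid}, for each class $L_j$ the integer $d_{uv}$ is the same for all $v\in L_j\setminus\{u\}$. By \eqref{eq:light}, some $v\in L_i\setminus\{u\}$ has $|X_{uv}|<1/4$. Since $\Phi_{uv}=1+O(\eps)$, the common value for $j=i$ is $1$. As $u$ is central, at most $(s^2+3s)^2+2\eps s^4<1.1s^4$ walks of length two start at $u$. These cannot cover two classes, so the common value for $j\ne i$ is $0$.

Lastly, Lemma~\ref{lem:rigid} with $v=u$ and $v'\in L_i\setminus\{u\}$ gives $|d_u-s^2-1|\le\delta$. Hence $d_u=q+1$ and $|s^2-q|\le\delta$.
\end{proof}

\section{Lower bound on the total weight}\label{sec:trace}

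When $s^2=q$ and $t<s$, every vertex in the incidence graph of a plane of order $q$ has weight $1$. We now bound $\tr\Phi-n$ from below in terms of the number of vertices outside $L$. It is important for Theorem~\ref{thm:upper} that no error term proportional to $n$ appears when $\sigma=1$.

\begin{proposition}\label{prop:trace}
In the setting of Proposition~\ref{prop:structure}, suppose that $s^2=q$ or $L=\emptyset$. Then
\[
\tr\Phi-n\ge c_\delta|V\setminus L|-E,
\]
where $c_\delta\in(0,1]$ depends only on $\delta$. Here $E=0$ if $\sigma=1$, if $G$ is triangle-free, or if $L=\emptyset$, and $E=O(n/s)$ in general.
\end{proposition}

\begin{proof}
Set $k=q+1$ and $Q=k(k-1)+1$, and let
\[
\gamma=\sum_{v\notin L}(1+\omega_v)=O(\beta/\eps^2).
\]
Let $\beta_v=\omega_v$ for heavy $v$, and $\beta_v=0$ for light $v$.

We average the weights along paths of length two. Let $a_v=1$ if $d_v\le k$, and $a_v=(k-1)/(d_v-1)$ otherwise. The vertices of $L$ have degree $k$, so \eqref{eq:entries} gives
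\begin{equation}\label{eq:irregular}
\sum_v(1-a_v)\le\sum_v\frac{|d_v-k|}{k}=O(\gamma/s).
\end{equation}
Define
\[
p(u,v)=\frac{a_ua_v}{Q}\sum_{w\in N(u)\cap N(v)}a_w\quad(u\ne v),\qquad p(v,v)=\frac{\mathbf 1_{v\in L}}{Q},\qquad p_v=\sum_up(u,v).
\]
Since $a_w(d_w-1)\le k-1$ and $a_vd_v\le k$, we have $p_v\le1$. The number of ordered paths $uwv$ is
\[
\sum_wd_w(d_w-1)\ge nk(k-1)-2k\sum_w|d_w-k|.
\]
Each vertex lies on $O(k^2)$ of these paths, and $1-a_ua_wa_v\le(1-a_u)+(1-a_w)+(1-a_v)$. Hence \eqref{eq:irregular} implies $\sum_v(1-p_v)=O(\gamma/s)$. By the symmetry of $p$,
\begin{equation}\label{eq:split}
\tr\Phi-n=\sum_v(1-p_v)(\omega_v-1)+\sum_{u,v}p(u,v)\Bigl(\frac{\omega_u+\omega_v}{2}-1\Bigr).
\end{equation}
A heavy vertex has $\omega_v-1\ge\eps\omega_v/2$, so the first sum is at least
\begin{equation}\label{eq:first}
\frac{\eps^2}{8}\sum_v(1-p_v)\beta_v-O(\gamma/s).
\end{equation}
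We split the second sum into two parts.

\medskip\noindent\emph{Pairs not contained in $L$.}
If such a pair has $p(u,v)>0$, then $u\ne v$ and $d_{uv}\ge1$. Let $\tau_{uv}$ be the point of $[0,1]$ nearest to $1-\Phi_{uv}$, so that $\omega_u\omega_v\ge(1-\tau_{uv})^2$. We claim that
\[
\frac{\omega_u+\omega_v}{2}-1\ge\frac{\eps^2}{16}(\beta_u+\beta_v)-\tau_{uv}.
\]
Assume that $\omega_v\ge\omega_u$. If $v$ is light, the claim follows from the inequality of arithmetic and geometric means. If $v$ is heavy, then $\omega_u\ge1/\omega_v-2\tau_{uv}$, and the claim follows from $(\omega_v-1)^2/(2\omega_v)\ge\eps^2\omega_v/8$.

Whenever $\tau_{uv}>0$, we have $|X_{uv}|=d_{uv}-\Phi_{uv}\ge d_{uv}-1+\tau_{uv}\ge d_{uv}\tau_{uv}$. Thus $p(u,v)\tau_{uv}\le|X_{uv}|/Q$. For a fixed $v\notin L$, at most $4s^4$ vertices $u$ have $d_{uv}\ge1$, so \eqref{eq:X} and the Cauchy--Schwarz inequality give $\sum_up(u,v)\tau_{uv}=O(\sqrt{\omega_v}/s)$. No heavy vertex lies in $L$, so these pairs contribute at least
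\begin{equation}\label{eq:second}
\frac{\eps^2}{8}\sum_vp_v\beta_v-O(\gamma/s).
\end{equation}

\medskip\noindent\emph{Pairs contained in $L$.}
Here we may assume that $s^2=q$. Only pairs within a class have $p(u,v)>0$. For these, including those with $u=v$, we have $M_{uv}=1$, and so
\[
\frac{\omega_u+\omega_v}{2}-1\ge\Phi_{uv}-1=X_{uv}\quad\text{and}\quad|X_{uv}|\le3.
\]
If $u\ne v$, then $p(u,v)=a_w/Q$ for the unique common neighbor $w$. By \eqref{eq:irregular}, replacing every $a_w$ by $1$ changes $\sum p(u,v)X_{uv}$ by $O(\gamma/s)$. Writing $z_i$ for the indicator vector of the class $L_i$, we see that these pairs contribute at least
\begin{equation}\label{eq:third}
\frac1Q\sum_iz_i\T Xz_i-O(\gamma/s).
\end{equation}

The vectors $z_i$ are nearly eigenvectors of $A^2$. Indeed, the vector $\rho_i=(k^2I-A^2)z_i$ has entries $O(k^2)$, is constant on $L_i$, and vanishes on $L\setminus L_i$. Summed over $i$, the absolute values of the entries outside $L$ total $O(k^2|V\setminus L|)$. The sum of all entries of $\rho_i$ is $\sum_{v\in L_i}\sum_{w\in N(v)}(k-d_w)$, and the absolute values of these sums also total $O(k^2|V\setminus L|)$. Since $\rho_i$ is constant on $L_i$, it follows that
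\begin{equation}\label{eq:rho}
\sum_i\|\rho_i\|_1=O(k^2\gamma).
\end{equation}

With $\nu=\lambda/k$, we have
\[
\chi(\lambda)\le\nu+\tfrac12\nu(1-\nu^2)+(1-\nu^2)^2.
\]
To see this, note that the first two terms on the right add up to $1-(1-\nu)^2(2+\nu)/2$, which is at least $1-(1-\nu^2)^2$ when $\nu\ge0$. They also add up to $-1+(1+\nu)^2(2-\nu)/2$, which is at least $-1$ when $\nu<0$. Lemma~\ref{lem:scalar}(c) now gives
\[
z_i\T Xz_i\ge\sigma\Bigl(2s-\frac{2s^2}{k}\Bigr)z_i\T Az_i-\frac{\sigma s^2}{k^3}(Az_i)\T\rho_i-\frac{2s^2}{k^4}\|\rho_i\|^2.
\]
The last two terms are $O(s^2\|\rho_i\|_1/k^2)$. Let $e_L$ be the number of edges lying inside classes. By \eqref{eq:rho}, the quantity \eqref{eq:third} is at least $4\sigma(s-s^2/k)e_L/Q-O(\gamma/s)$.

\medskip
Adding this to \eqref{eq:first} and \eqref{eq:second}, we obtain from \eqref{eq:split} that
\[
\tr\Phi-n\ge\frac{\eps^2}{8}\beta-O(\gamma/s)+\frac{4\sigma(s-s^2/k)}{Q}\,e_L.
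\]
Since $\beta=\Omega(\eps^2\gamma)$ and $s$ is large, the first two terms add up to $\Omega(\eps^4\gamma)$, and $\gamma\ge|V\setminus L|$. The last term is nonnegative if $\sigma=1$, and it is always $O(n/s)$ because $e_L\le kn/2$. It vanishes if $L=\emptyset$. It also vanishes if $G$ is triangle-free, because the ends of an edge inside a class have a common neighbor.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:integer} and~\ref{thm:noninteger}]
Let $\sigma$ be the given sign, and suppose first that the maximum degree is at most $2s^2$.

For Theorem~\ref{thm:noninteger}, we may assume that $\delta\le1/4$. Take $s=t=\sqrt r$. Then $L=\emptyset$ in Proposition~\ref{prop:structure}, and Lemma~\ref{lem:K} and Proposition~\ref{prop:trace} give $K(G)\ge c_\delta n$, as required.

For Theorem~\ref{thm:integer}, take $\delta=1/4$, $c\le c_\delta/9$, $s=\sqrt q$, and $t=\sqrt{q-c}$, so that $s(s-t)\le c$. The set $L$ from Proposition~\ref{prop:structure} has at most $2n/q^2$ classes. The principal submatrix of $A^2-qI$ on $L$ is a direct sum of all-ones matrices, so it is positive semidefinite. By interlacing, at most $|V\setminus L|$ eigenvalues of $A^2$ are smaller than $q$. In particular $n_2\le|V\setminus L|$, and
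\begin{equation}\label{eq:master}
K(G)\ge(c_\delta-8c)|V\setminus L|-E\ge c\,|V\setminus L|-E.
\end{equation}

The general case follows by induction on $n$. Suppose that a vertex $v$ has degree $D>2s^2$. Deleting it lowers $n_1$ by at most one, so
\[
K(G)-K(G-v)\ge2D-3s^2-1\ge D/4.
\]
This is enough for Theorem~\ref{thm:noninteger}. For Theorem~\ref{thm:integer}, if $L'$ is $q$-projective in $G-v$, then $L'\setminus N(v)$ is $q$-projective in $G$ and has no more classes. The number of missed vertices grows by at most $D+1$, and $c(D+1)\le D/4$.
\end{proof}

\section{Bounds on median eigenvalues}\label{sec:median}

We use the fact that $\lambda_h>\sqrt r$ exactly when $n_+(r)\ge n/2$, and $\lambda_\ell<-\sqrt r$ exactly when $n_-(r)\ge n/2$. All our theorems remain true when $c$ is decreased, so a single value of $c$ will serve for all of them.

\begin{proof}[Proof of Theorems~\ref{thm:upper} and~\ref{thm:lower}]
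Put $q=d-1$. We first show that $V$ is $q$-projective. For Theorem~\ref{thm:upper}, and for triangle-free graphs in Theorem~\ref{thm:lower}, this is immediate from Theorem~\ref{thm:integer}, which gives $0\le-c|V\setminus L|$.

If $G$ is walk-regular, then it is regular of degree at most $d\le2q$, so \eqref{eq:master} applies to the set $L$ of Proposition~\ref{prop:structure}. As $K(G)\le0$, we get $|V\setminus L|=O(n/\sqrt q)$. Thus $L$ is nonempty, and some vertex is light. The matrix $\Phi$ is a polynomial in $A$, so all weights are equal. Hence $\beta=0$, and again $L=V$.

Now $G$ is $d$-regular. The neighbors of a vertex all lie in one class, and two vertices of the same class share a neighbor. So for each class $P$ there is a class $P'$ containing all neighbors of vertices in $P$, and then $(P')'=P$. If $P'=P$, then $P$ spans a $d$-regular graph in which any two vertices have exactly one common neighbor. By the friendship theorem \cite{ERS}, no such graph exists for $d\ge3$. Thus $P\cup P'$ spans a $d$-regular bipartite component in which any two vertices on the same side have exactly one common neighbor. This is the incidence graph of a projective plane of order $d-1$.
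\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
Put $q=d-1$, and take $c$ and $L$ from Theorem~\ref{thm:integer}. It suffices to prove
\begin{equation}\label{eq:band}
4q\bigl(n_\pm(q)-n/2\bigr)\le(\dbar-q-1-c/20)n,
\end{equation}
since the theorem then follows with $c/160$ in place of $c$.

If $|V\setminus L|\ge n/10$, then \eqref{eq:band} follows from Theorem~\ref{thm:integer} and $n_\pm(q)\le n_\pm(q-c)$. Suppose instead that $|V\setminus L|<n/10$. The quadratic form of $A^2-qI$ vanishes on the vectors that are supported on $L$ and sum to zero on each class. Therefore
\[
n_\pm(q)\le|V\setminus L|+2n/q^2\le n/4,
\]
and the left side of \eqref{eq:band} is at most $-qn$. The right side is larger, because $\dbar\ge0.9(q+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Put $r=d-1$, and let $q$ be an integer nearest to $r$. If $|r-q|>c$, then Theorem~\ref{thm:noninteger} gives $n_\pm(r)<n/2$. If $q\le r\le q+c$, then Theorem~\ref{thm:band} gives $n_\pm(r)\le n_\pm(q)<n/2$. If $q-c\le r<q$, then $\lceil d\rceil=q+1$, and Theorem~\ref{thm:integer} gives
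\[
4q\bigl(n_\pm(r)-n/2\bigr)\le-(\lceil d\rceil-d)n+E.
\]
The right side is negative when $E=0$, and also when $\lceil d\rceil-d>C/\sqrt d$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have not proved Theorem~\ref{thm:lower} for arbitrary graphs. Theorem~\ref{thm:integer} shows only that all but $O(n/\sqrt d)$ vertices of any exception lie in a $(d-1)$-projective set. The error term $E$ comes entirely from edges inside classes, and polarity graphs show that such edges matter.

For a prime power $q$, the orthogonal polarity of the plane over $\mathbb F_q$ gives a symmetric incidence matrix of order $n=q^2+q+1$ and trace $q+1$. Its eigenvalue $-\sqrt q$ has multiplicity $(n-1)/2$. Erasing the diagonal cannot raise any eigenvalue, so the resulting graph has maximum degree $q+1$ and at least $(n-1)/2$ eigenvalues that are at most $-\sqrt q$. One more such eigenvalue would refute the following statement.

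\begin{conjecture}
Theorem~\ref{thm:lower} holds without the assumption that $G$ is triangle-free or walk-regular.
\end{conjecture}

This would also remove the exceptional intervals from Theorem~\ref{thm:real}. Some restriction on $d$ is necessary, since Acharya, Jiang, and Zhang \cite{AJZ} exhibit a $5$-regular graph on $12$ vertices with $\lambda_\ell=-2$.

We have made no attempt to optimize $c$ or the threshold on $d$. The results of \cite{AJJ} and \cite{MT} raise the question of whether Theorem~\ref{thm:upper} holds with $c=1$.

\end{document}
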